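\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\ot}{\otimes}
\newcommand{\uno}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

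\begin{document}

\title{Nakayama algebras and exact module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every characteristic, the modules over any
self-injective Nakayama algebra form an exact module category over the
representations of a finite-dimensional Hopf algebra. This answers a
question of Coulembier and Heng. Over the complex numbers we prove that
all self-injective higher Nakayama algebras also give exact module
categories, over finite tensor categories built from the fusion
categories of $\mathfrak{sl}_d$.
\end{abstract}

\maketitle

\section{Introduction}

Exact module categories were introduced in \cite{EO} as the substitute,
over a finite tensor category $\cC$, for semisimple module categories
over a fusion category. A finite module category $\cM$ is exact if
$P\ot M$ is projective for every projective $P\in\cC$ and every
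$M\in\cM$. When $\cC=\Rep(H)$ for a Hopf algebra $H$, the indecomposable
ones are categories of modules over $H$-simple comodule algebras
\cite{AM}. In general $\cM$ is the category of modules over a
self-injective algebra, and one may ask which algebras occur.

\medbreak

Coulembier and Heng \cite[Section 6]{CH} raise this question for the
self-injective Nakayama algebras. A connected one is determined, up to
Morita equivalence, by its number $n$ of simple modules and its Loewy
length $\ell$. Those with $n\mid\ell$ occur over the Taft algebras, and
the case left open in \cite{CH} is the one where neither of $n,\ell$
divides the other. As noted there, a positive answer shows that the
tensor product of any self-injective Nakayama algebra with a
representation-finite algebra is $\cC$-rep-finite in their sense. We
give a positive answer for all $n$ and $\ell$, in every characteristic.
Over $\CC$ we then do the same for the self-injective higher Nakayama
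algebras of Jasso and K\"ulshammer \cite{JK}, which depend on a third
parameter $d$.

\medbreak

The case $d=1$, which is the one asked about, is elementary: it suffices
to let a larger cyclic group grade the Taft algebra. Most of the paper is
devoted to $d\geq2$. Two known ideas are used. One is the bosonization of
braided Hopf algebras, due to Radford \cite{R} and Majid \cite{Ma}. The
other is that a quantum symmetric algebra, acting on a semisimple module
category, produces a quiver with relations. For $\mathfrak{sl}_2$ this is
due to Malkin, Ostrik and Vybornov \cite{MOV}, and for $\mathfrak{sl}_3$
see \cite{Co,EP}. What we add is a change of the braiding, by an
auxiliary cyclic grading, that makes this algebra a Hopf algebra in a
fusion category, and the identification of the resulting relations for
all $d$.

\medbreak

Here is the plan of the paper. In subsection \ref{braided} we obtain
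exact module categories from braided Hopf algebras, and in subsection
\ref{fusion} we collect the facts on fusion categories that we need.

\smallbreak

Section \ref{nakayama} starts with the definition of the algebras. The
case $d=1$ is settled in subsection \ref{classical}. In subsections
\ref{quivers} and \ref{relations} we compute the quiver and relations
attached to a quantum symmetric algebra, and in subsection \ref{normal}
we show that the coefficients of these relations can be removed. The
main result is Theorem \ref{main}.

\smallbreak

Section \ref{examples} contains examples. In subsection \ref{taft} we
write the Nakayama algebras as coideal subalgebras, and in subsection
\ref{dynkin} we treat the preprojective and zigzag algebras of Dynkin
type.

\section{Preliminaries}

\subsection{Notation}
The ground field $\ku$ is algebraically closed, and it is $\CC$ whenever
$d\geq 2$. For a finite-dimensional algebra $\Lambda$ we write
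$\Lambda\lmod$ for its finite-dimensional modules. We say that $\Lambda$
is \emph{exact over $\cC$} if $\Lambda\lmod$ is equivalent, as a linear
category, to an exact $\cC$-module category. In an exact module category
projective objects are injective \cite[Section 3]{EO}, so such a
$\Lambda$ is self-injective.

\medbreak

We denote by $\Vect_{\Z/N}$ the category of finite-dimensional
$\Z/N$-graded vector spaces with trivial associativity constraint, and by
$[a]$ its simple object of degree $a$. It is semisimple in every
characteristic. If $s\in\ku^\times$ and $s^N=1$, then $\Vect_{\Z/N}^s$ is
this category with the braiding $s^{ab}$ on $[a]\ot[b]$. Associativity
constraints are omitted from the formulas.

\subsection{Module categories from braided Hopf algebras}\label{braided}
Let $\cB$ be a braided fusion category with braiding $c$, and let
$B=\bigoplus_{m\geq0}B_m$ be a graded bialgebra in $\cB$ with $B_0=\uno$.
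Thus only finitely many $B_m$ are non-zero. Such a $B$ is a Hopf algebra
with invertible antipode $\mathcal S$, and the category ${}_B\cB$ of left
$B$-modules in $\cB$ is a finite tensor category; see \cite{Ma,T}.

\medbreak

Let $\cN$ be a finite semisimple $\cB$-module category, and let
${}_B\cN$ be the category of objects $M\in\cN$ with an action
$\rho_M:B\ot M\to M$. For $X\in{}_B\cB$ and $M\in{}_B\cN$ we let $B$ act
on $X\ot M$ by
\[
(\rho_X\ot\rho_M)(\id_B\ot c_{B,X}\ot\id_M)(\Delta\ot\id_{X\ot M}).
\]
This is the formula for the tensor product of ${}_B\cB$. It does not
braid anything with $M$, so the same verification shows that ${}_B\cN$
is a module category over ${}_B\cB$.

\begin{proposition}\label{exact}
The module category ${}_B\cN$ is exact. It is indecomposable if $\cN$ is.
\end{proposition}

\begin{proof}
Since $\cN$ is semisimple, the free modules $B\ot M_0$, $M_0\in\cN$, are
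projective, and every module is a quotient of one of them. Hence
${}_B\cN$ is a finite abelian category. For the same reason every
projective object of ${}_B\cB$ is a summand of some $B\ot Y$, $Y\in\cB$.

Let $M\in{}_B\cN$. The unit of $B$ gives a morphism
$Y\ot M\to(B\ot Y)\ot M$ in $\cN$. It extends to a module map from the
free module $B\ot(Y\ot M)$ to $(B\ot Y)\ot M$, namely
\[
(\id_{B\ot Y}\ot\rho_M)(\id_B\ot c_{B,Y}\ot\id_M)(\Delta\ot\id_{Y\ot M}).
\]
By coassociativity and the antipode axiom, its inverse is given by the
same formula with $(\id\ot\mathcal S)\Delta$ in place of $\Delta$. So
$(B\ot Y)\ot M$ is free, which proves exactness.

The ideal $\bigoplus_{m>0}B_m$ is nilpotent, so the simple objects of
${}_B\cN$ are those of $\cN$ with the trivial action. The trivial
modules form a copy of $\cB$ inside ${}_B\cB$, and the last assertion
follows.
\end{proof}

For $W\in\cB$ and a subobject $E\subseteq W\ot W$, let $S(W,E)$ be the
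quotient of the tensor algebra $T(W)$ by the ideal generated by $E$, and
let $S_m(W,E)$ be its component of degree $m$.

\begin{lemma}\label{hopf}
Assume that $c_{W,W}$ restricts to $-\id$ on $E$ and that $S_m(W,E)=0$
for large $m$. Then $S(W,E)$ is a graded Hopf algebra in $\cB$.
\end{lemma}

\begin{proof}
The algebra $T(W)$ is a graded bialgebra in which $W$ is primitive. On
$W\ot W$, the component of bidegree $(1,1)$ of its coproduct is
$\id+c_{W,W}$. Hence $E$ is primitive, and it generates a bi-ideal.
\end{proof}

\subsection{The fusion category of $\mathfrak{sl}_d$}\label{fusion}
Fix $d\geq2$ and $r\geq1$. Let $e_1,\dots,e_d$ be the standard basis of
$\Z^d$. Put $e_I=\sum_{i\in I}e_i$, $\delta=e_1+\dots+e_d$,
$|\lambda|=\sum_i\lambda_i$, and
\begin{equation}\label{omega}
\Omega=\{\lambda\in\Z^d:\ \lambda_1\geq\lambda_2\geq\dots\geq\lambda_d
\geq\lambda_1-r\}.
\end{equation}
Let $\cV$ be the complex ribbon fusion category of $\mathfrak{sl}_d$ at
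level $r$. We use the following facts; see \cite[Section 3.3]{BK} and
\cite{GW}.

\begin{enumerate}
\item[(V1)] The simple objects are $L_\lambda$, $\lambda\in\Omega$, and
$L_\lambda\simeq L_\mu$ if and only if $\lambda-\mu\in\Z\delta$. The
category is graded by $|\lambda|$ modulo $d$.
\item[(V2)] Put $E_s=L_{e_1+\dots+e_s}$ for $1\leq s\leq d$, and
$V=E_1$. Then $E_s\ot L_\lambda\simeq\bigoplus_I L_{\lambda+e_I}$, where
$I$ runs over the subsets of size $s$ such that $\lambda+e_I\in\Omega$.
\item[(V3)] The twist of $L_\lambda$ is
$\theta_\lambda=q^{(\lambda,\lambda+2\varrho)}$, where
$q^x=\exp(\pi\sqrt{-1}\,x/(r+d))$, $\varrho=(d-1,\dots,1,0)$ and
$(\lambda,\mu)=\sum_i\lambda_i\mu_i-|\lambda||\mu|/d$. The double
braiding acts on a summand $L_\nu$ of $L_\lambda\ot L_\mu$ by
$\theta_\nu/\theta_\lambda\theta_\mu$.
\end{enumerate}

Expanding the form in (V3) we get, for $i\neq j$,
\begin{equation}\label{twists}
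\frac{\theta_{\lambda+e_i+e_j}\,\theta_\lambda}{\theta_{\lambda+e_i}^2}
=q^{2a-2/d},\qquad a=\lambda_j-\lambda_i+i-j.
\end{equation}
By (V2), $E_2$ occurs once in $V\ot V$, so $c_{V,V}$ acts on it by a
scalar $\tau$. Taking $\lambda=0$, $i=1$, $j=2$ in \eqref{twists} gives
\begin{equation}\label{tau}
\tau^2=q^{-2-2/d}.
\end{equation}

\section{Nakayama algebras as module categories}\label{nakayama}

Let $n\geq1$ and $\ell\geq2$. We denote by $\Lambda^{(1)}(n,\ell)$ the
path algebra of the oriented cycle with $n$ vertices, modulo the paths of
length $\ell$. Every connected self-injective Nakayama algebra that is
not semisimple is Morita equivalent to one of these \cite{ARS}.

\medbreak

For $d\geq2$ put $r=\ell-1$. Let $Q$ be the quiver with vertex set
\eqref{omega} and with an arrow $\lambda\to\lambda+e_i$ whenever both
ends lie in $\Omega$. We write $p_{ij}(\lambda)$ for the path
$\lambda\to\lambda+e_i\to\lambda+e_i+e_j$, and we put
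$p_{ij}(\lambda)=0$ if $\lambda+e_i\notin\Omega$. Translation by $\delta$
acts freely on $Q$.

\begin{definition}
For $d\geq2$, $\Lambda^{(d)}(n,\ell)$ is the path algebra of
$Q/n\Z\delta$ modulo the relations
\begin{equation}\label{rel}
p_{ij}(\lambda)-p_{ji}(\lambda),\qquad i<j,\quad
\lambda,\ \lambda+e_i+e_j\in\Omega.
\end{equation}
\end{definition}

Up to the order of the coordinates, these are the self-injective higher
Nakayama algebras of \cite{JK}. Only the presentation above is used. For
instance, $\Lambda^{(2)}(1,\ell)$ is the preprojective algebra of type
$A_\ell$.

\subsection{The classical case}\label{classical}
Write $\ell=m\ell_0$, where $m$ is invertible in $\ku$, and $\ell_0$ is a
power of the characteristic, or $\ell_0=1$ in characteristic zero. Choose
$s\in\ku^\times$ of order $m$, and put $N=\lcm(n,m)$.

\begin{proposition}\label{d=1}
The category $\Lambda^{(1)}(n,\ell)\lmod$ is an indecomposable exact
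module category over $\Rep(H)$, for a Hopf algebra $H$ of dimension
$\ell N$.
\end{proposition}

\begin{proof}
Let $\cB=\Vect^s_{\Z/N}$, and consider $\ku[x]=T([1])$ with $x$
primitive. In the braided tensor square, $u=x\ot1$ and $v=1\ot x$ satisfy
$vu=s\,uv$. By the quantum binomial formula $(u+v)^m=u^m+v^m$, and the
two summands commute. Raising to the power $\ell_0$ we obtain
$(u+v)^\ell=u^\ell+v^\ell$. Hence $B=\ku[x]/(x^\ell)$ is a graded Hopf
algebra in $\cB$. The forgetful functor from ${}_B\cB$ to vector spaces
is a fiber functor, and ${}_B\cB=\Rep(H)$ for the bosonization
$H=B\#\ku^{\Z/N}$.

Since $n$ divides $N$, the category $\cN=\Vect_{\Z/n}$ is an
indecomposable $\cB$-module category. An object of ${}_B\cN$ is a
$\Z/n$-graded vector space with an operator $x$ of degree $1$ such that
$x^\ell=0$, that is, a $\Lambda^{(1)}(n,\ell)$-module. Now apply
Proposition \ref{exact}.
\end{proof}

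The braiding depends only on $\ell$, and the module category only on $n$.
This is why no divisibility between them is required.

\subsection{Quivers coming from module categories}\label{quivers}
Let $\cN$ be a finite semisimple module category over a fusion category,
with simple objects $M_a$, and let $E\subseteq W\ot W$. Form a quiver
whose arrows $a\to b$ are a chosen basis of $\Hom(M_b,W\ot M_a)$. A path
$a\xrightarrow{f}b\xrightarrow{g}c$ determines the morphism
$(\id_W\ot f)g$, and similarly for longer paths. By semisimplicity the
paths of length $m$ from $a$ to $c$ form a basis of
$\Hom(M_c,W^{\ot m}\ot M_a)$. We take as relations the subspaces
\begin{equation}\label{relspace}
\Hom(M_c,E\ot M_a)\subseteq\Hom(M_c,W\ot W\ot M_a).
\end{equation}

\begin{lemma}\label{quiver}
The space $\Hom(M_c,S_m(W,E)\ot M_a)$ is the space of paths of length $m$
from $a$ to $c$, modulo the ideal generated by \eqref{relspace}. The
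category of $S(W,E)$-modules in $\cN$ is equivalent to the category of
representations of the quiver that satisfy \eqref{relspace}.
\end{lemma}

\begin{proof}
The first assertion holds because $\Hom(M_c,-\ot M_a)$ is exact and
$S_m(W,E)$ is the quotient of $W^{\ot m}$ by the sum of the subobjects
$W^{\ot i}\ot E\ot W^{\ot(m-i-2)}$.

For the second, write $M=\bigoplus_aU_a\ot M_a$ with vector spaces $U_a$.
A morphism $\rho:W\ot M\to M$ amounts to a linear map $U_a\to U_b$ for
each arrow $a\to b$. The morphism $\rho(\id_W\ot\rho)$ corresponds to the
composites along paths of length two. So it vanishes on $E\ot M$ exactly
when \eqref{relspace} acts by zero.
\end{proof}

\subsection{The relations for $\mathfrak{sl}_d$}\label{relations}
From now on $d\geq2$. We apply the previous subsection to
$E_2\subseteq V\ot V$ and to $\cV$ as a module category over itself. By
(V1) and (V2) the quiver is $Q/\Z\delta$, and we lift the chosen bases
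and the relations to $Q$, invariantly under $\delta$. Weights with the
same value of $|\cdot|$ are distinct modulo $\delta$. Hence the paths in
$Q$ from $\lambda$ to $\nu$ form a basis of
$\Hom(L_\nu,V^{\ot m}\ot L_\lambda)$, where $m=|\nu|-|\lambda|$.

By (V2) there is one relation $R_{ij}(\lambda)\neq0$, up to a scalar, for
each $i<j$ with $\lambda,\lambda+e_i+e_j\in\Omega$, and there are no
others. It is a linear combination of $p_{ij}(\lambda)$ and
$p_{ji}(\lambda)$. If only one of these paths exists, then
$R_{ij}(\lambda)$ is a multiple of it, in agreement with \eqref{rel}.

\begin{lemma}\label{square}
If $\lambda$, $\lambda+e_i$, $\lambda+e_j$ and $\lambda+e_i+e_j$ all lie
in $\Omega$, where $i<j$, then up to a scalar
\[
R_{ij}(\lambda)=p_{ij}(\lambda)-\gamma_{ij}(\lambda)\,p_{ji}(\lambda)
\quad\text{with }\gamma_{ij}(\lambda)\in\CC^\times.
\]
\end{lemma}

\begin{proof}
We allow $i$ and $j$ in either order and show that $f=p_{ij}(\lambda)$ is
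not a relation. Put $\mu=\lambda+e_i$ and $\nu=\mu+e_j$. On
$V\ot V\ot L_\lambda$ consider
\[
T=c_{V,V}\ot\id,\qquad Y_1=\id\ot c_{L_\lambda,V}c_{V,L_\lambda},\qquad
Y_2=c_{V\ot L_\lambda,V}\,c_{V,V\ot L_\lambda}.
\]
The hexagon axioms give $Y_2=TY_1T$, and by (V3)
\[
Y_1f=\frac{\theta_\mu}{\theta_{e_1}\theta_\lambda}\,f,\qquad
Y_2f=\frac{\theta_\nu}{\theta_{e_1}\theta_\mu}\,f.
\]
If $f$ factors through $E_2\ot L_\lambda$, then $Tf=\tau f$, and
therefore $\theta_\nu\theta_\lambda/\theta_\mu^2=\tau^2$. By
\eqref{twists} and \eqref{tau}, the integer $a=\lambda_j-\lambda_i+i-j$
is then congruent to $-1$ modulo $r+d$.

If $i<j$, then $1-r-d\leq a\leq-1$. So $a=-1$, which means $j=i+1$ and
$\lambda_j=\lambda_i$. If $i>j$, then $1\leq a\leq r+d-1$. So $a=r+d-1$,
which means $j=1$, $i=d$ and $\lambda_1-\lambda_d=r$. In both cases
$\lambda+e_j\notin\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{cube}
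Let $i<j<k$, and assume that $\lambda+e_I\in\Omega$ for all
$I\subseteq\{i,j,k\}$. Then
\begin{equation}\label{cocycle}
\gamma_{ij}(\lambda)\,\gamma_{ik}(\lambda+e_j)\,\gamma_{jk}(\lambda)
=\gamma_{jk}(\lambda+e_i)\,\gamma_{ik}(\lambda)\,\gamma_{ij}(\lambda+e_k).
\end{equation}
\end{lemma}

\begin{proof}
There is only one path in $Q$ from $0$ to $e_1+e_2+e_3$, so $E_3$ occurs
once in $V^{\ot3}$. By (V2) it occurs in both $E_2\ot V$ and $V\ot E_2$.
Hence it is contained in the intersection of these two subobjects.

Put $\nu=\lambda+e_i+e_j+e_k$. By (V2) there is a non-zero morphism
$v:L_\nu\to V^{\ot3}\ot L_\lambda$ that factors through
$E_3\ot L_\lambda$. Write it in the basis of the six paths from $\lambda$
to $\nu$, with coefficients $v_{ijk},v_{jik},\dots$ indexed by the order
of the steps.

Since $v$ factors through $V\ot E_2\ot L_\lambda$, the part of $v$ with a
given last step is a multiple of a relation in the first two steps. Since
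$v$ factors through $E_2\ot V\ot L_\lambda$, the part with a given first
step is a multiple of a relation in the last two. By Lemma \ref{square},
exchanging two consecutive steps that are in increasing order multiplies
the coefficient by the corresponding $-\gamma$. In particular all six
coefficients are non-zero. Computing $v_{kji}/v_{ijk}$ along
\[
ijk\to jik\to jki\to kji\qquad\text{and}\qquad ijk\to ikj\to kij\to kji
\]
gives \eqref{cocycle}.
\end{proof}

\subsection{Normalization of the relations}\label{normal}
Let $X\subseteq\mathbb R^d$ be the union of the unit cubes of $\Z^d$, of
any dimension, all of whose vertices lie in $\Omega$. The edges of $X$
are the arrows of $Q$, and its squares are those of Lemma \ref{square}.

\begin{lemma}\label{contractible}
The complex $X$ is contractible.
\end{lemma}

\begin{proof}
Order $\Z^d$ coordinatewise. The set $\Omega$ is closed under
coordinatewise minima. We claim that, if $\mu<\lambda$ in $\Omega$, then
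$\lambda-e_i\in\Omega$ and $\lambda-e_i\geq\mu$ for some $i$.

Put $\lambda_{d+1}=\lambda_1-r$, and likewise for $\mu$. Then
$\lambda-e_i\notin\Omega$ if and only if $\lambda_i=\lambda_{i+1}$. Let
$J=\{i:\lambda_i>\mu_i\}$, a non-empty subset of $\Z/d$. If $i\in J$ and
$\lambda_i=\lambda_{i+1}$, then $\lambda_{i+1}>\mu_i\geq\mu_{i+1}$, so
$i+1\in J$. If the claim failed we would therefore have $J=\Z/d$ and
$\lambda_1=\dots=\lambda_{d+1}$. This is impossible because $r\geq1$.

Now let $\Omega_m=\{\lambda\in\Omega:-m\delta\leq\lambda\leq m\delta\}$,
and let $X_m$ be the full subcomplex on these vertices. Remove the
vertices other than $-m\delta$ one at a time, in non-increasing order of
$|\lambda|$, together with the open cubes that contain them. When
$\lambda$ is removed, it is the top vertex of every remaining cube that
contains it. The set $I=\{i:\lambda-e_i\in\Omega_m\}$ is non-empty by the
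claim, and $\lambda-e_{I'}\in\Omega_m$ for all $I'\subseteq I$, by taking
minima. So the remaining cubes that contain $\lambda$ are faces of a
single cube of positive dimension. That cube deformation retracts onto
the union of its faces that do not contain $\lambda$. Thus each removal
is a deformation retraction, and $X_m$ is contractible. The complex $X$
is the increasing union of the $X_m$.
\end{proof}

\begin{proposition}\label{normalized}
The arrows of $Q$ can be rescaled, invariantly under $\delta$, so that
the relations $R_{ij}(\lambda)$ become \eqref{rel}.
\end{proposition}

\begin{proof}
The scalars $\gamma_{ij}(\lambda)$ form a $\delta$-invariant cellular
$2$-cochain on $X$ with values in $\CC^\times$, and \eqref{cocycle} says
that it is a cocycle. By Lemma \ref{contractible}, $X/\Z\delta$ is
homotopy equivalent to a circle, so $H^2(X/\Z\delta,\CC^\times)=0$. Hence
there are $\delta$-invariant scalars $t_i(\lambda)\in\CC^\times$, one for
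each arrow $\lambda\to\lambda+e_i$, such that
\[
\gamma_{ij}(\lambda)=
\frac{t_i(\lambda)\,t_j(\lambda+e_i)}{t_j(\lambda)\,t_i(\lambda+e_j)}.
\]
After dividing each arrow by its scalar, all $\gamma_{ij}(\lambda)$ are
equal to $1$. The relations that consist of a single path are unchanged
up to scalars.
\end{proof}

\begin{corollary}\label{finite}
$S_m(V,E_2)=0$ for $m>r$.
\end{corollary}

\begin{proof}
By Lemma \ref{quiver} it suffices to show that every path of length $m>r$
starting at $0$ vanishes modulo \eqref{rel}. Since $me_1\notin\Omega$,
the path has a step other than $e_1$. The first such step is $e_2$, and
it comes after at least one step $e_1$. By \eqref{rel} we can move it
backwards until the path begins with $p_{12}(0)$. This is zero because
$e_2\notin\Omega$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $n\geq1$ and $\ell\geq2$.
\begin{enumerate}
\item Over any algebraically closed field, a Nakayama algebra is exact
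over some finite tensor category if and only if it is self-injective. In
that case it is exact over $\Rep(H)$ for a finite-dimensional Hopf
algebra $H$.
\item Over $\CC$, for every $d\geq2$, the category
$\Lambda^{(d)}(n,\ell)\lmod$ is an indecomposable exact module category
over a finite tensor category. If $2(\ell+d-1)$ divides $n$, it is itself
a finite tensor category.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have already recalled that self-injectivity is necessary.
Conversely, by Proposition \ref{d=1} each non-semisimple block
$\Lambda_i$ is exact over some $\Rep(H_i)$. For a semisimple block we
take $H_i=\ku$. Put $H=\bigotimes_iH_i$, and let $\Rep(H)$ act on
$\Lambda_i\lmod$ by restriction to $H_i$. Restriction preserves
projective modules, so the direct sum of these module categories is
exact.

\smallbreak

(2) Put $N=d\cdot\lcm(n,2(r+d))$. By \eqref{tau},
$(-\tau)^N=q^{-(d+1)N/d}=1$. So we may take $s=-\tau^{-1}$ and form the
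braided category $\cV\boxtimes\Vect^s_{\Z/N}$. Let $\cB$ be its full
subcategory whose simple objects are the $L_\lambda\boxtimes[a]$ with
$a\equiv|\lambda|\pmod d$. It is a fusion subcategory by (V1). Put
\[
W=V\boxtimes[1],\qquad E=E_2\boxtimes[2]\subseteq W\ot W.
\]
The braiding $c_{W,W}$ acts on $E$ by $\tau s=-1$. Also
$S_m(W,E)=S_m(V,E_2)\boxtimes[m]$. By Corollary \ref{finite} and Lemma
\ref{hopf}, $B=S(W,E)$ is a graded Hopf algebra in $\cB$.

Define $\cN\subseteq\cV\boxtimes\Vect_{\Z/nd}$ by the same congruence.
Reduction modulo $nd$ is a tensor functor $\cB\to\cN$ that is surjective
on simple objects. So $\cN$ is an indecomposable semisimple $\cB$-module
category. Its simple objects are $L_\lambda\boxtimes[\,|\lambda|\,]$,
indexed by $\lambda\in\Omega/n\Z\delta$. The quiver of $W$ on $\cN$ is
$Q/n\Z\delta$. Since $\Vect_{\Z/nd}$ has trivial associativity
constraint, the relations \eqref{relspace} are the $R_{ij}(\lambda)$. By
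Lemma \ref{quiver} and Proposition \ref{normalized},
\[
{}_B\cN\simeq\Lambda^{(d)}(n,\ell)\lmod.
\]
By Proposition \ref{exact} this is an indecomposable exact module
category over ${}_B\cB$. Finally, if $2(r+d)$ divides $n$, then $N=nd$
and ${}_B\cN={}_B\cB$.
\end{proof}

\section{Some examples}\label{examples}

\subsection{Coideal subalgebras of generalized Taft algebras}\label{taft}
Assume that $\ku$ has characteristic zero. Put $N=\lcm(n,\ell)$ and fix a
primitive $N$-th root of unity $\zeta$. For $s=\zeta^{N/\ell}$, the Hopf
algebra $H$ of Proposition \ref{d=1} is generated by $g$ and $x$, with
\[
g^N=1,\quad x^\ell=0,\quad gx=\zeta\,xg,\quad
\Delta(g)=g\ot g,\quad\Delta(x)=x\ot1+g^{N/\ell}\ot x.
\]
Here $g$ acts by $\zeta^a$ in degree $a$. The subalgebra $K$ generated by
$x$ and $g^{N/n}$ satisfies $\Delta(K)\subseteq H\ot K$. The eigenspaces
of $g^{N/n}$ give a $\Z/n$-grading on each $K$-module, and $x$ has degree
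$1$. So $K\simeq\Lambda^{(1)}(n,\ell)$, and the module category of
Proposition \ref{d=1} is the one defined by the comodule algebra $K$.

If $n\mid\ell$, then $H$ is a Taft algebra. The smallest cases in which
neither parameter divides the other are $(n,\ell)=(3,2)$ and $(2,3)$.
They are realized over Hopf algebras of dimensions $12$ and $18$.

\subsection{Algebras of Dynkin type}\label{dynkin}
Let $\Gamma$ be a simply laced Dynkin diagram with at least three
vertices, and let $h$ be its Coxeter number. Two algebras are defined on
the double quiver of $\Gamma$. The \emph{preprojective algebra} has one
relation at each vertex, a signed sum of the loops of length two at that
vertex. In the \emph{zigzag algebra}, paths of length two with distinct
ends are zero, and all loops of length two at a given vertex are equal.

\begin{proposition}
Over $\CC$, the preprojective algebra and the zigzag algebra of $\Gamma$
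are exact over finite tensor categories.
\end{proposition}

\begin{proof}
Take $d=2$ and $r=h-2$, so that $V\ot V=\uno\oplus L_{2e_1}$ and
$E_2=\uno$. By \cite{O} there is a semisimple $\cV$-module category
$\cN$ on which the quiver of $V$ is the double quiver of $\Gamma$. We
compute \eqref{relspace} for each of the two summands $F$ of $V\ot V$.

Let $F=\uno$. There is one relation at each vertex $a$. The inclusion
$\uno\to V\ot V$ is a coevaluation for $V$. By adjunction, the component
of the relation through a neighbor $b$ corresponds to the projection
$V\ot M_a\to M_b$. So every loop at $a$ has a non-zero coefficient.

Let $F=L_{2e_1}$, the kernel of the evaluation $V\ot V\to\uno$. The
relations are all paths of length two with distinct ends, together with a
hyperplane in the span of the loops at each vertex. By the dual
adjunction this hyperplane contains no single loop.

In both cases, rescaling the two arrows on an edge multiplies the two
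loops on that edge by a common arbitrary scalar. Since $\Gamma$ is a
tree, we can choose a root and adjust these scalars edge by edge. We
obtain the preprojective relations in the first case and the zigzag
relations in the second.

The algebra $S(V,F)$ vanishes in large degree. For $F=\uno$ this is
Corollary \ref{finite}. For $F=L_{2e_1}$ it follows from Lemma
\ref{quiver}, since paths of length three vanish in the zigzag algebra
and a non-zero object of $\cV$ acts non-trivially on $\cN$.

By (V3), $c_{V,V}$ acts on $F$ by a root of unity $\tau_F$. Choose $N$
with $(-\tau_F)^N=1$, put $s=-\tau_F^{-1}$, and let
$\cB=\cV\boxtimes\Vect^s_{\Z/N}$ act on $\cN$ by forgetting the
$\Z/N$-grading. By Lemma \ref{hopf},
$B=S(V\boxtimes[1],F\boxtimes[2])$ is a Hopf algebra in $\cB$. Lemma
\ref{quiver} and Proposition \ref{exact} finish the proof.
\end{proof}

\begin{remark}
We do not determine which self-injective algebras are exact in general.
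For $d\geq2$, two narrower questions also remain open: whether
$\Lambda^{(d)}(n,\ell)$ is exact in every positive characteristic, and
whether over $\CC$ the tensor category can be chosen of the form
$\Rep(H)$.
\end{remark}

\end{document}
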